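# A barrier proof of the Agudelo–Zúñiga theorem on the inhomogeneous Allen–Cahn equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agudelo and Zúñiga constructed entire solutions of $\varepsilon^2\operatorname{div}(a\nabla u)=aF'(u)$ in $\mathbb R^2$ with a transition layer along a noncompact nondegenerate weighted geodesic. They used gluing and an infinite-dimensional Lyapunov–Schmidt reduction. We give a short proof that uses neither. We let the values of the remainder on the curve determine the displacement of the layer. This leaves one scalar equation, which has explicit barriers even when the geodesic is unstable.

## 1. Introduction

### The theorem

Let $F$ be smooth, with $F(\pm1)=0$, $F''(\pm1)>0$, and $F>0$ elsewhere. We do not assume that $F$ is even. Let $w$ be the increasing solution, unique up to translation, of $w''=F'(w)$ with $w(\pm\infty)=\pm1$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\Delta_a=a^{-1}\operatorname{div}(a\nabla\,\cdot\,)$. The equation is
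$$S(u):=\varepsilon^2\Delta_a u-F'(u)=0\quad\text{in }\mathbb R^2. \tag{1}$$

Let $\Gamma$ be a smooth curve $\gamma:\mathbb R\to\mathbb R^2$ parametrized by arc length, with unit normal $\nu$ and curvature $k$, so that $\dot\nu=-k\dot\gamma$. We write functions near $\Gamma$ in the Fermi coordinates $x=X(s,z)=\gamma(s)+z\nu(s)$. Assume that the following hold for some $\alpha,\delta,c_0>0$.

* **(H1)** $a\in C^2(\mathbb R^2)$ and $0<m\le a\le M$.
* **(H2)** With $r(s)=\delta+c_0\log\langle s\rangle$, the map $X$ is a diffeomorphism of $\{|z|<r(s)\}$ onto an open set $\mathcal N$.
* **(H3)** In $\mathcal N$, $\ |k|+|k'|+|\nabla_{s,z}a|\le C\langle s\rangle^{-1-\alpha}$ and $|D^2_{s,z}a|\le C\langle s\rangle^{-2-\alpha}$.
* **(H4)** $\Gamma$ is stationary and nondegenerate for $\int_\Gamma a$. That is, with $a_0(s)=a(s,0)$, we have $a_z(s,0)=ka_0$, and the Jacobi operator
$$\mathcal J\eta=\eta''+\frac{a_0'}{a_0}\eta'-Q\eta,\qquad Q=\frac{a_{zz}(s,0)}{a_0}-2k^2,$$
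has no nonzero bounded function in its kernel.

By (H3), $\dot\gamma$ has limits $\dot\gamma_\pm$ at $\pm\infty$. Hence $\langle x\rangle\asymp\langle s\rangle$ in $\mathcal N$, and $\Gamma$ is properly embedded and splits the plane into two components. Let $u_*=\pm1$ on these components, with $u_*=\operatorname{sgn}z$ in $\mathcal N$.

**Theorem.** *Assume (H1)–(H4) and fix $2<p<2+\alpha$. For every small $\varepsilon>0$, equation (1) has a bounded classical solution $u_\varepsilon$, smooth if $a$ is smooth, such that*
$$\Big|u_\varepsilon-w\Big(\frac{z-h(s)}{\varepsilon}\Big)\Big|\le C\varepsilon^2\langle x\rangle^{-p}\ \text{ in }\mathcal N,\qquad |u_\varepsilon-u_*|\le C\varepsilon^2\langle x\rangle^{-p}\ \text{ outside }\mathcal N,$$
*where $\|h\|_{C^2(\mathbb R)}\le C\varepsilon$. In particular, $u_\varepsilon-u_*\to0$ as $\operatorname{dist}(x,\Gamma)\to\infty$.*

This contains Theorem 1 of Agudelo and Zúñiga [1], which asserts an error $O(\varepsilon^2)$ for $|z|<\delta$, the bound $\|h\|_{C^1}\le C\varepsilon$, and the limits $\pm1$. They also assume that $a\in C^5$ and that $k''$ decays. Their Fermi coordinates and bounds are taken in the larger region $|z|<\delta+c_0|s|$.

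That region comes from their non-parallelism condition, which we read as saying that the two ends leave in different directions. The printed inequality $\dot\gamma_+\cdot\dot\gamma_-<1$ has to be understood with outgoing tangents, since their first example is a straight line. The Appendix checks that this condition implies (H2).

### Previous proofs

The only earlier proof of this theorem that I know is the one in [1]. It follows the scheme of del Pino, Kowalczyk and Wei [3]. The analogous result for compact interfaces is due to Pacard and Ritoré [10], and streamlined accounts of the method are given by Pacard [9] and by del Pino and Wei [4]. Besides an approximate solution and the inverse of $\mathcal J$, this scheme needs:

1. a splitting into coupled inner and outer equations;
2. a spectral gap or Liouville theorem for $\Delta-F''(w)$, and a uniform inverse on functions orthogonal to $w'$;
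3. the solution of a nonlinear projected problem, with Lipschitz estimates in Hölder norms for its dependence on $h$;
4. the derivation and solution of a nonlinear reduced equation for $h$.

De Philippis and Pigati [2] gave a variational proof for closed manifolds using geometric measure theory. Its conclusion is concentration of energy, rather than an $O(\varepsilon^2)$ expansion. Barriers are a standard tool for *stable* layers; see, for example, [7, 8].

### What is new

The proof below needs none of the steps 1–4. Let $U_\eta\approx w(z/\varepsilon-\eta(s))$ be the usual approximate solution. For small fixed constants $\lambda,\kappa$ we set
$$u=U_\eta+\lambda\varepsilon^2\phi,\qquad\text{where }\eta\text{ is defined by }\ \mathcal J\eta=\lambda\kappa\,\phi(s,0).$$
The only unknown is $\phi$, and (1) becomes, up to cutoffs,
$$-\varepsilon^2\Delta_a\phi+F''(w)\phi+\kappa\,\phi(s,0)\,w'=\text{small}.$$
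We trap $\phi$ between barriers of the shape $\pm(w'+\text{const})$. If $\phi$ reaches the upper barrier at a point $(s,z)$ of the layer, Harnack's inequality forces $\phi(s,0)>0$. The nonlocal term then has the sign needed for the maximum principle. Only the boundedness of $\mathcal J^{-1}$ is used, so stability of $\Gamma$ plays no role.

This choice of $\eta$ and the trapping argument (Proposition 4) are the new ingredients. The approximate solution is the one in [1, 3], with one corrector where [1] has two. The shape of the barrier goes back to Fife and McLeod [5], and truncation at barriers is a classical device. Our argument gives no uniqueness statement, and Theorem 1 of [1] makes none.

### Standard tools

We use Schauder's fixed point theorem, the weak maximum principle, and basic linear existence and interior regularity theory. We also use the following two estimates, whose constants do not involve derivatives of $a$.

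* **Local boundedness** [6, Theorem 8.17]. If $\Delta_ay-2y=f$ in the unit disc $\Omega$ centred at $x_0$, then $|y(x_0)|\le C(m,M)\big(\|y\|_{L^2(\Omega)}+\|f\|_{L^\infty(\Omega)}\big)$.
* **Harnack's inequality** [6, Theorem 8.20, rescaled]. If $D\in W^{2,2}_{\rm loc}(\mathbb R^2)$ is positive and $|\varepsilon^2\Delta_aD|\le AD$, then $D(x')\le C(m,M,A,T)\,D(x)$ whenever $|x-x'|\le T\varepsilon$.

## 2. The Jacobi equation and a weight

Put $\omega(s)=\langle s\rangle^{-p}$ and
$$\|\eta\|=\sup_{\mathbb R}\big(|\eta|+\langle s\rangle^{p-1}|\eta'|+\langle s\rangle^{p}|\eta''|\big).$$

**Lemma 1.** *If $f$ is continuous and $f/\omega$ is bounded, then $\mathcal J\eta=f$ has a unique bounded solution, and $\|\eta\|\le C\|f/\omega\|_\infty$.*

*Proof.* The equation is $(a_0\eta')'=a_0(Q\eta+f)$, and $|Q|\le C\omega$. Given $c_+\in\mathbb R$, consider
$$\eta(s)=c_++\int_s^\infty\frac1{a_0(\tau)}\int_\tau^\infty a_0\,(Q\eta+f)\,d\xi\,d\tau .$$
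Since $p>2$, the right side is a contraction on bounded continuous functions on $[s_0,\infty)$, for a large fixed $s_0$. Continue its fixed point to $[0,\infty)$ as a solution of the linear ODE. The result is linear in $(c_+,f)$, and its norm $\|\cdot\|$ on this half-line is at most $C(|c_+|+\|f/\omega\|_\infty)$. Do the same on $(-\infty,0]$ with a constant $c_-$.

Matching values and derivatives at $0$ gives a $2\times2$ linear system for $(c_+,c_-)$. Its right side is $O(\|f/\omega\|_\infty)$. Its matrix does not depend on $f$, and is invertible because a nonzero null vector would give a nonzero bounded solution of $\mathcal J\eta=0$. Uniqueness also follows from (H4). ∎

**Lemma 2.** *There is $\rho\in C^2(\mathbb R^2)$ with $\rho\asymp\langle x\rangle^{-p}$ and $|\Delta_a\rho|\le C\rho$.*

If $\nabla a$ is bounded, one can take $\rho=\langle x\rangle^{-p}$. The following standard Agmon-type estimate is needed only because we assume no bound on $\nabla a$ outside $\mathcal N$.

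*Proof.* Let $f=(N^2+|x|^2)^{-p/2}$ with $N\ge p$, and let $\rho\in H^1(\mathbb R^2)$ solve $(2-\Delta_a)\rho=2f$. Then $\rho\in C^2$ by interior regularity. Fix $x_0$ and put
$$y=\rho-f(x_0),\qquad G=f-f(x_0),\qquad \zeta=e^{-|x-x_0|}.$$
Since $|\nabla\log f|\le p/(2N)$, we have $\|\zeta G\|_{L^2}+\|\zeta G\|_\infty\le Cf(x_0)/N$. Testing $(2-\Delta_a)y=2G$ with $\zeta^2y$ gives
$$\int a\big(|\nabla(\zeta y)|^2+\zeta^2y^2\big)=2\int a\,\zeta^2Gy,$$
so $\|\zeta y\|_{L^2}\le Cf(x_0)/N$. Local boundedness now gives $|y(x_0)|\le Cf(x_0)/N$, with $C$ independent of $x_0$ and $N$. For large $N$ we get $|\rho-f|\le f/2$, and hence $|\Delta_a\rho|=2|\rho-f|\le2\rho$. ∎

In $\mathcal N$ we have $\rho\asymp\omega$. Multiplying $\rho$ by a constant, we arrange that $\rho\ge2\omega\max w'$ there.

## 3. The approximate solution

From $w'=\sqrt{2F(w)}$ we get $w'\asymp|w\mp1|\asymp e^{-\sqrt{F''(\pm1)}\,|t|}$ as $t\to\pm\infty$, and $|w''|+|w'''|\le Cw'$. Translating $w$ only adds a constant $O(\varepsilon)$ to $h$, so we may assume $\int_{\mathbb R} t\,w'^2\,dt=0$. Define
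$$\psi(t)=-w'(t)\int_0^t\frac1{w'(\tau)^2}\int_{-\infty}^\tau\xi\,w'(\xi)^2\,d\xi\,d\tau,\qquad\text{so that}\qquad\psi''-F''(w)\psi=-tw'.$$
By the normalization, the inner integral is $O(\langle\tau\rangle w'(\tau)^2)$ at both ends. Thus $\psi,\psi',\psi''$ decay exponentially.

Let $\chi=\chi_0(z/r(s))$, where $\chi_0:\mathbb R\to[0,1]$ is smooth, equals $1$ on $[-\frac14,\frac14]$ and vanishes outside $[-\frac12,\frac12]$. Extend $\chi$, and all products containing it, by zero outside $\mathcal N$. Let $q\in C_c^\infty(\mathbb R)$; it will be chosen close to $Q$. For $\|\eta\|\le1$ set
$$t=\frac z\varepsilon-\eta(s),\qquad U_\eta=\chi\,\big(w(t)+\varepsilon^2q(s)\psi(t)\big)+(1-\chi)u_* .$$
We also define the following objects, which do not depend on $\eta$ or $q$:
$$Z=\chi\,w'(z/\varepsilon),\qquad W=\chi\,F''(w(z/\varepsilon))+(1-\chi)F''(u_*),\qquad L=-\varepsilon^2\Delta_a+W .$$

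Until $q$ is fixed in Section 5, constants $C$ are independent of $\varepsilon$, $\eta$ and $q$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $\varepsilon\to0$ for fixed $q$, uniformly in $x$ and $\eta$.

**Lemma 3.** *We have*
$$|L(\omega Z)|\le o(1)\rho, \tag{2}$$
$$\big|\varepsilon^{-2}S(U_\eta)+(\mathcal J\eta)Z\big|\le\Big(C\|\eta\|^2+C\|(Q-q)/\omega\|_\infty+o(1)\Big)\rho. \tag{3}$$

*Proof.* Both left sides vanish outside $\{|z|\le r/2\}$. On this set $|kz|\le\frac12$, because the Jacobian $1-kz$ does not vanish for $|z|<r$. The Euclidean metric is $(1-kz)^2ds^2+dz^2$, so
$$\Delta_a=\partial_z^2+H\partial_z+g\,\partial_s^2+b\,\partial_s,$$
with the bounded coefficients
$$H=\frac{a_z}a-\frac k{1-kz},\qquad g=\frac1{(1-kz)^2},\qquad b=g\,\frac{a_s}a+\frac{zk'}{(1-kz)^3}.$$
By (H4), $H(s,0)=0$ and $H_z(s,0)=Q$. By (H3), $H_z/\omega$ is continuous and tends to $0$ at infinity, so it is bounded and uniformly continuous. Hence there is a bounded nondecreasing function $\beta$, with $\beta(0+)=0$, such that
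$$|H-Qz|\le|z|\,\beta(|z|)\,\omega,\qquad |g-1|+|b-a_0'/a_0|\le C|z|\langle s\rangle^{-1}. \tag{4}$$
The second bound follows directly from (H3).

*The region $r/4\le|z|\le r/2$.* Here $|t|\ge r/(4\varepsilon)-1$. The profiles decay exponentially, and $e^{-cr/\varepsilon}=e^{-c\delta/\varepsilon}\langle s\rangle^{-cc_0/\varepsilon}$. So $U_\eta-u_*$, $Z$, and their $(s,z)$-derivatives up to order two are $o(1)\varepsilon^2\omega$. Since $F'(u_*)=0$, both estimates follow in this region.

*The region $|z|\le r/4$, where $\chi=1$.* If $f,f',f''$ are bounded and $j$ is either $\omega$ or $q$, the chain rule gives
$$\varepsilon^2\Delta_a\big(j(s)f(t)\big)=j(s)f''(t)+o(1)\omega. \tag{5}$$
Taking $j=\omega$, $f=w'$ and $\eta=0$ proves (2), since $w'''=F''(w)w'$.

Next, with all profiles evaluated at $t$,
$$\varepsilon^{-2}S(w(t))=\big(\varepsilon^{-1}H-g\eta''-b\eta'\big)w'+g\,\eta'^2w''.$$
In the bracket replace $H,g,b$ by $Qz,1,a_0'/a_0$, and recall that $z=\varepsilon(t+\eta)$. By (4), the error made is at most
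$$C(1+|t|)\,w'(t)\,\big[\beta(\varepsilon(1+|t|))+\varepsilon\big]\,\omega=o(1)\omega.$$
Also $\eta'^2\le\|\eta\|^2\omega$. Therefore
$$\varepsilon^{-2}S(w(t))=-(\mathcal J\eta)\,w'(t)+Q\,t\,w'(t)+O(\|\eta\|^2)\omega+o(1)\omega .$$
By (5) and Taylor's formula, the corrector $\varepsilon^2q\psi$ adds
$$q\,\big(\psi''-F''(w)\psi\big)+o(1)\omega=-q\,t\,w'(t)+o(1)\omega$$
to this expression. Finally, $|\mathcal J\eta|\,|w'(t)-Z|\le C\|\eta\|^2\omega$. This proves (3). ∎

## 4. The barrier argument

For a positive function $G$, let $\mathcal C_G=\{\phi\in C(\mathbb R^2):|\phi|\le G\}$, with the supremum norm.

**Proposition 4.** *There are $\kappa,\mu,\varepsilon_0>0$ with the following property. If $0<\varepsilon<\varepsilon_0$ and $R:\mathcal C_\rho\to\mathcal C_{\mu\rho}$ is any continuous map, then some $\phi\in\mathcal C_\rho\cap W^{2,2}_{\rm loc}$ satisfies*
$$L\phi+\kappa\,\phi(s,0)\,Z=R(\phi)\quad\text{in }\mathbb R^2. \tag{6}$$

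*Proof.* **Step 1: the barrier.** Let $4\sigma=\min F''(\pm1)$, and write $\Sigma_T$ for the layer $\{|z|\le T\varepsilon\}$. For some fixed $T_0$ we have $W\ge3\sigma$ outside $\Sigma_{T_0}$. Inside $\Sigma_{T_0}$, $W$ is bounded and $\omega Z\ge c\rho$ with $c>0$. So we can fix $K>0$ such that
$$W\rho+\tfrac12Kw'(0)\,\omega Z\ge3\sigma\rho\quad\text{in }\mathbb R^2. \tag{7}$$
Since $w'(\pm\infty)=0$ and $\rho(s,0)\le C\rho(s,z)$, we can then fix $T$ such that
$$W\rho-K\rho(s,0)Z\ge3\sigma\rho\quad\text{outside }\Sigma_T. \tag{8}$$
Fix also $\Lambda=2+\max_{[-1,1]}|F''|$. For a number $\theta\in(0,\frac12]$ to be chosen in Step 3, put
$$B=\omega Z+\theta\rho\le\rho,\qquad\kappa=\theta K,\qquad\mu=\theta\sigma.$$
The constants $K,T,\Lambda$, and the constants $A,C,C_1$ below, do not depend on $\theta$, $\varepsilon$ or $R$. By Lemma 2 and (2), for $\varepsilon$ small in terms of $\theta$,
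$$|\varepsilon^2\Delta_a\rho|\le\rho,\qquad |LB-\theta W\rho|\le\theta\sigma\rho. \tag{9}$$

**Step 2: a truncated problem.** Let $P=\Lambda-\varepsilon^2\Delta_a$, so that $P\rho\ge\rho$. If $f$ is continuous and $f/\rho$ is bounded, then $Pv=f$ has a unique solution $v\in W^{2,2}_{\rm loc}$ tending to $0$ at infinity. It satisfies $|v|\le\|f/\rho\|_\infty\,\rho$ and $\|v\|_\infty\le\|f\|_\infty$. To see this, solve the Dirichlet problem on large discs, apply the maximum principle, and pass to the limit.

For $\phi\in\mathcal C_B$, define $v$ and $\Phi(\phi)$ by
$$Pv=(\Lambda-W)\phi-\kappa\,\phi(s,0)Z+R(\phi),\qquad \Phi(\phi)=\max\{-B,\min\{v,B\}\}. \tag{10}$$
The map $\Phi$ is continuous and sends the closed convex set $\mathcal C_B$ into itself. Its image is precompact, since the functions $v$ are locally equicontinuous by interior estimates and $B\to0$ at infinity. By Schauder's theorem, $\Phi$ has a fixed point $\phi$.

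It suffices to show that the corresponding $v$ satisfies $|v|\le B$. Then $\phi=v$, and (10) is (6). We prove that $d:=B-v\ge0$. The same argument applied to $(-\phi,-v,-R(\phi))$ gives $v\ge-B$.

From (10) and $\phi=\Phi(\phi)$ we obtain
$$Pd=(\Lambda-W)(B-\phi)+E,\qquad 0\le B-\phi\le d^+, \tag{11}$$
where $E=LB+\kappa\phi(s,0)Z-R(\phi)$. By (9) and $|R(\phi)|\le\theta\sigma\rho$,
$$\big|E-\theta\big(W\rho+K\phi(s,0)Z\big)\big|\le2\theta\sigma\rho. \tag{12}$$
In particular, $|E|\le A\theta\rho$ for a constant $A$.

**Step 3: $E>0$ wherever $d<0$.** Outside $\Sigma_T$, we have $E>0$ by (8), (12) and $|\phi|\le\rho$.

Inside $\Sigma_T$ we use Harnack's inequality. By (11), $Pd\ge-A\theta\rho$ in $\mathbb R^2$, so $d\ge-A\theta\rho$ by the maximum principle. Thus
$$D:=d+(A+1)\theta\rho\ge\theta\rho,\qquad\text{and}\qquad|d|\le(A+2)D.$$
It follows from (9) and (11) that $|\varepsilon^2\Delta_aD|\le C(|d|+\theta\rho)\le CD$ in $\mathbb R^2$. Suppose $d(s,z)<0$ with $|z|\le T\varepsilon$. Then Harnack's inequality gives
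$$d^+(s,0)\le D(s,0)\le CD(s,z)\le C(A+1)\theta\rho(s,z)\le C_1\theta\,\omega(s).$$
Now fix $\theta$ so small that $C_1\theta\le\frac12w'(0)$. Then
$$\phi(s,0)\ge B(s,0)-d^+(s,0)\ge\tfrac12w'(0)\,\omega(s),$$
and (7) and (12) give $E(s,z)>0$.

**Step 4: conclusion.** On the open set $\{d<0\}$ we have $\phi=B$. There (11) and Step 3 give
$$-\varepsilon^2\Delta_ad=E-\Lambda d>0 .$$
The function $d$ vanishes on the boundary of this set and tends to $0$ at infinity. By the maximum principle, the set is empty. ∎

## 5. Proof of the theorem

Take $\kappa,\mu$ from Proposition 4, and let $\lambda>0$ be small. Since $Q/\omega$ is continuous and tends to $0$ at infinity, we can choose $q\in C_c^\infty(\mathbb R)$ with $|Q-q|\le\lambda^2\omega$.

For $\phi\in\mathcal C_\rho$, let $\eta$ be the bounded solution of
$$\mathcal J\eta=\lambda\kappa\,\phi(\cdot,0).$$
By Lemma 1, $\|\eta\|\le C\lambda\le1$. Put $u=U_\eta+\lambda\varepsilon^2\phi$. Then, identically,
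$$\frac{S(u)}{\lambda\varepsilon^2}=R(\phi)-L\phi-\kappa\,\phi(s,0)Z,$$
where
$$R(\phi)=\frac1\lambda\Big(\varepsilon^{-2}S(U_\eta)+(\mathcal J\eta)Z\Big)+\phi\int_0^1\Big(W-F''(U_\eta+\tau\lambda\varepsilon^2\phi)\Big)d\tau .$$
The integrand is bounded in absolute value by $C\|\eta\|+o(1)$. Together with (3), this gives
$$|R(\phi)|\le\big(C\lambda+o(1)\big)\rho,$$
where $C$ is independent of $\lambda$ and $o(1)\to0$ as $\varepsilon\to0$ for fixed $\lambda$. Fix $\lambda$, and with it $q$, so that $C\lambda\le\mu/2$. Then $R$ maps $\mathcal C_\rho$ into $\mathcal C_{\mu\rho}$ for all small $\varepsilon$.

The map $R$ is continuous. Indeed, if $\phi_n\to\phi$ in $\mathcal C_\rho$, then $\langle s\rangle^{p'}(\phi_n-\phi)(s,0)\to0$ uniformly for $2<p'<p$. Lemma 1 with exponent $p'$ gives $\eta_n\to\eta$ in $C^2(\mathbb R)$. Hence $R(\phi_n)\to R(\phi)$ locally uniformly, and therefore uniformly, because $|R|\le\mu\rho$.

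Proposition 4 now gives $\phi\in\mathcal C_\rho\cap W^{2,2}_{\rm loc}$ for which $S(u)=0$. By elliptic regularity $u$ is a classical solution, and it is smooth if $a$ is smooth.

Set $h=\varepsilon\eta$, so that $\|h\|_{C^2}\le C\varepsilon$ and $t=(z-h(s))/\varepsilon$. Outside $\mathcal N$ we have $u-u_*=\lambda\varepsilon^2\phi$. In $\mathcal N$,
$$u-w(t)=(1-\chi)\big(u_*-w(t)\big)+\varepsilon^2\chi\,q\,\psi(t)+\lambda\varepsilon^2\phi .$$
The first term on the right is $O(e^{-cr(s)/\varepsilon})$, so all three terms are $O(\varepsilon^2\langle x\rangle^{-p})$. This proves both estimates.

Finally, if $\operatorname{dist}(x,\Gamma)\to\infty$, then $|x|\to\infty$, and for $x\in\mathcal N$ also $|z|\to\infty$. Hence $u-u_*\to0$. ∎

## Appendix: non-parallel ends give (H2)

This elementary fact is part of the setting of [1]. Suppose that $\gamma$ is injective, that $|k|\le C\langle s\rangle^{-1-\alpha}$, and that the outgoing directions $\dot\gamma_+$ and $-\dot\gamma_-$ differ.

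Then $|\gamma(s)-\gamma(s')|\ge c|s-s'|$ for some $c>0$. For bounded $s,s'$ this follows from injectivity and $|\dot\gamma|=1$. Far out on a single end it follows from $\dot\gamma\to\dot\gamma_\pm$. In the remaining cases it follows from $\gamma(s)=s\dot\gamma_\pm+o(|s|)$ and the assumption on the directions.

Suppose $x=X(s,z)=X(s',z')$ with $|s'|\le|s|$ and $|z|,|z'|<\delta_1\langle s\rangle$. Then $|s-s'|\le C\delta_1\langle s\rangle$. For small $\delta_1$ and $\tau$ between $s$ and $s'$, we get $|k(\tau)|\,|x-\gamma(\tau)|\le C\delta_1<1$. So $|x-\gamma(\tau)|^2$ is strictly convex on that interval. Both endpoints are critical points, hence $s=s'$ and $z=z'$. The same bound gives $1-kz>0$.

Thus $X$ is a diffeomorphism on $\{|z|<\delta_1\langle s\rangle\}$. For $\delta,c_0\le\delta_1/2$, this set contains $\{|z|<\delta+c_0|s|\}$, and hence $\{|z|<r(s)\}$.

## References

[1] O. Agudelo and A. Zúñiga, *A two-end family of solutions for the inhomogeneous Allen–Cahn equation in $\mathbb R^2$*, J. Differential Equations 256 (2014), 157–205; arXiv:1305.5573.

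[2] G. De Philippis and A. Pigati, *Non-degenerate minimal submanifolds as energy concentration sets: a variational approach*, arXiv:2205.12389.

[3] M. del Pino, M. Kowalczyk and J. Wei, *Entire solutions of the Allen–Cahn equation and complete embedded minimal surfaces of finite total curvature in $\mathbb R^3$*, J. Differential Geom. 93 (2013), 67–131.

[4] M. del Pino and J. Wei, *Introduction to infinite dimensional reduction methods for solving PDE's*, AARMS Summer School notes, Lecture VII, 2015.

[5] P. C. Fife and J. B. McLeod, *The approach of solutions of nonlinear diffusion equations to travelling front solutions*, Arch. Rational Mech. Anal. 65 (1977), 335–361.

[6] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[7] M. A. M. Guaraco, F. C. Marques and A. Neves, *Multiplicity one and strictly stable Allen–Cahn minimal hypersurfaces*, arXiv:1912.08997.

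[8] K. Nakashima, *Stable transition layers in a balanced bistable equation*, Differential Integral Equations 13 (2000), 1025–1038.

[9] F. Pacard, *The role of minimal surfaces in the study of the Allen–Cahn equation*, Contemp. Math. 570 (2012), 137–163.

[10] F. Pacard and M. Ritoré, *From constant mean curvature hypersurfaces to the gradient theory of phase transitions*, J. Differential Geom. 64 (2003), 359–423.
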